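\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Persistence exponents without perturbation theory:\\ AR(1)-processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The probability that a Gaussian AR(1)-process $X_n=\rho X_{n-1}+\xi_n$ with $|\rho|<1$ stays non-negative up to time $N$ is of order $\lambda_\rho^N$. Aurzada and Kettner used Kato's perturbation theory to expand $\lambda_\rho$ in a power series that converges for $|\rho|<\frac13$. We give a short proof of their theorem without resolvents or contour integrals. The exponent is a limit of ratios of persistence probabilities. An induction based on the Cauchy--Schwarz inequality bounds these ratios for complex $\rho$, and Montel's theorem finishes the proof. A variant of the induction gives convergence for $|\rho|<\frac12$.
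\end{abstract}

\noindent\textbf{Keywords.} autoregressive process; eigenvalue problem; Mehler formula; Montel's theorem; persistence

\section{Introduction}

A persistence problem asks how unlikely it is that a stochastic process keeps its sign for a long time. For a real-valued sequence $(X_n)_{n\ge0}$, the quantity of interest is
\[
p_N:=\PP(X_0\ge0,\dots,X_N\ge0),\qquad N\to\infty.
\]
The physical motivation is explained in \cite{BMS}, and the mathematical literature is surveyed in \cite{AS}.

In this note $X_0,\xi_1,\xi_2,\dots$ are independent standard normal random variables, $-1<\rho<1$, and
\[
X_n:=\rho X_{n-1}+\xi_n,\qquad n\ge1.
\]
Then $p_N$ is of order $\lambda_\rho^N$ for a number $\lambda_\rho$ called the persistence exponent. The main theorem of Aurzada and Kettner \cite{AK} states that $\lambda_\rho$ is given by a power series in $\rho$ for $|\rho|<\frac13$. They view $\lambda_\rho$ as an eigenvalue of an integral operator and follow this eigenvalue to complex $\rho$. There the operator is no longer self-adjoint, and they rely on the perturbation theory of \cite{Kato}.

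We show that no spectral theory is needed for complex $\rho$. For real $\rho$, the exponent is the limit of the ratios of consecutive persistence probabilities of the stationary process. It is therefore enough to show that these ratios extend to uniformly bounded holomorphic functions on a disc, and this takes a few lines (Lemma~\ref{lem}).

Sections~\ref{sec:eig} and~\ref{sec:series} state the two theorems of \cite{AK}, and Section~\ref{sec:related} compares our argument with earlier work. Both theorems are proved in Section~\ref{sec:proofs}. Appendix~\ref{app}, which is not needed for them, improves $\frac13$ to $\frac12$.

\section{Results}

\subsection{Persistence probabilities and the largest eigenvalue}\label{sec:eig}

We work with the operator of \cite{AK}. Throughout, $\gamma$ denotes the standard normal distribution.

\begin{definition}
For $-1<\rho<1$ and $f\in L^2([0,\infty),\gamma)$, put
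\[
M_\rho f(x):=\int_0^\infty m_\rho(x,y)f(y)\di\gamma(y),\qquad x\ge 0,
\]
where
\[
m_\rho(x,y):=\frac1{\sqrt{1-\rho^2}}\exp\Big(-\frac{\rho^2x^2+\rho^2y^2-2\rho xy}{2(1-\rho^2)}\Big).
\]
\end{definition}

\begin{theorem}\label{thm:eig}
Let $-1<\rho<1$. The operator $M_\rho$ is compact and self-adjoint, and it has a largest eigenvalue $\lambda_\rho\in(0,1)$. The sequence $p_N/\lambda_\rho^N$ has a finite positive limit, and there are $c_\rho,C_\rho>0$ such that
\[
c_\rho\lambda_\rho^N\le p_N\le C_\rho\lambda_\rho^N\qquad\text{for all }N\ge0.
\]
\end{theorem}

\subsection{Power series for the persistence exponent}\label{sec:series}

The main result is the following.

\begin{theorem}\label{thm:series}
There are real numbers $K_0,K_1,\dots$ such that
\[
\lambda_\rho=\sum_{n=0}^\infty K_n\rho^n\qquad\text{for all }\rho\in\big(-\tfrac13,\tfrac13\big).
\]
\end{theorem}

The proof also yields the coefficients and a power series for the eigenfunction; see the remark at the end of Section~\ref{sec:proofseries}. With a little more care, it covers a larger interval.

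\begin{proposition}\label{prop}
The expansion in Theorem~\ref{thm:series} holds for all $\rho\in(-\frac12,\frac12)$.
\end{proposition}

We do not determine the exact radius of convergence, which is posed as an open problem in \cite{AK}.

\subsection{Related work and discussion}\label{sec:related}

The eigenvalue problem for $\lambda_\rho$ appears in Majumdar, Bray and Ehrhardt \cite{MBE}. General Markov chains are treated in \cite{AMZ}, and exact exponential asymptotics for AR(1)-processes are obtained in \cite{HKW}. The closest work is \cite{AK}. From it we take the operator $M_\rho$, its link to $p_N$, and its expansion by Mehler's formula, all of which are derived again below.

The proof of Theorem~\ref{thm:series} in \cite{AK} expands the resolvent in a Neumann series, integrates it along a contour, shows that the resulting projection keeps rank one, and recovers the eigenvalue as a trace. Here Lemma~\ref{lem} and Montel's theorem replace all of these steps. There is also no need to check that a perturbed eigenvalue remains the largest one, because our approximations converge to $\lambda_\rho$ itself. The later paper \cite{ABDKP} on MA(1)-processes again uses Kato's theory, together with a separate argument for the radius. We know of no earlier bound beyond $\frac13$ for the AR(1)-process.

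For Theorem~\ref{thm:eig}, the argument in \cite{AK} combines a Perron--Frobenius theorem on $L^p$-spaces with a bounded eigenfunction taken from \cite{AMZ}. We use the classical variational argument for symmetric positive kernels instead (cf.\ \cite[Section XIII.12]{RS}), and claim no novelty for it. It does not require the eigenfunction to be bounded, which in fact fails for $\rho>0$; see the remark in Section~\ref{sec:proofeig}.

The ideas behind our proof of Theorem~\ref{thm:series} are known in other settings. Deducing analyticity of a limit from the absence of complex zeros in finite volume goes back to Yang and Lee \cite{YL}. The induction in Lemma~\ref{lem} shows that the complex cone $\{f:\|f\|\le\sqrt2\,|\ip fe|\}$ is invariant. Invariant complex cones are the basis of the Perron--Frobenius theory of Rugh \cite{Rugh} and Dubois \cite{Dubois}, though we need neither their projective metrics nor any contraction estimate. Other alternatives to Kato's method use the implicit function theorem \cite{Kloeckner} or a contracting iteration \cite{KSZ}. The point of this note is that invariance alone suffices, because convergence is already known for real $\rho$, and that this loses nothing in the radius.

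\section{Proofs}\label{sec:proofs}

We use three classical facts.
\begin{enumerate}
\item[(A)] \emph{Mehler's formula} \cite[Section 4.2]{Janson}. The normalized Hermite polynomials
\[
e_n(x):=\frac{(-1)^n}{\sqrt{n!}}\,e^{x^2/2}\frac{\mathrm d^n}{\mathrm dx^n}e^{-x^2/2},\qquad n\ge0,
\]
are orthonormal in $L^2(\R,\gamma)$, and $e_n(-x)=(-1)^ne_n(x)$. For $x,y\in\R$ and $-1<\rho<1$ one has $m_\rho(x,y)=\sum_{n\ge0}\rho^ne_n(x)e_n(y)$.
\item[(B)] \emph{The spectral theorem} \cite[Section II.5]{Conway}. A compact self-adjoint operator on a real or complex Hilbert space has an orthonormal basis of eigenvectors. The eigenvalues are real, and the maximum of their moduli exists and equals the operator norm.
\item[(C)] \emph{Montel's theorem} \cite[Theorem 14.6]{Rudin}. A uniformly bounded sequence of holomorphic functions on an open disc has a subsequence that converges locally uniformly to a holomorphic function.
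\end{enumerate}

Let $\nu$ be the probability measure $2\gamma$ on $[0,\infty)$. Let $H$ be the complex space $L^2(\nu)$, with norm $\|\cdot\|$ and inner product $\ip fg=\int f\bar g\di\nu$. This is just $L^2([0,\infty),\gamma)$ with a rescaled norm. Since $e_n^2$ is even, every $e_n$ is a unit vector of $H$. We write $\one$ for the constant function $e_0$.

\subsection{Proofs of the results of Section \ref{sec:eig}}\label{sec:proofeig}

For $z\in\C$ with $|z|<1$, define
\begin{equation}\label{eq:T}
T_zf:=\sum_{n=0}^\infty z^n\ip f{e_n}e_n,\qquad f\in H.
\end{equation}
The $n$-th term has operator norm $|z|^n$, so the series converges absolutely in norm. Likewise, the series in (A) converges absolutely in $L^2(\nu\otimes\nu)$, necessarily to its pointwise sum $m_\rho$. The norm of an integral operator is at most the $L^2$-norm of its kernel, and therefore
\[
T_\rho=2M_\rho\qquad\text{for }-1<\rho<1.
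\]

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
By \eqref{eq:T}, $M:=M_\rho$ is a norm limit of self-adjoint operators of finite rank, so it is compact and self-adjoint. Put $\lambda:=\|M\|>0$. As the kernel is real, (B) gives an orthonormal basis of real eigenfunctions, at least one of which has eigenvalue $\pm\lambda$. For any such $\varphi$,
\[
\lambda=|\ip{M\varphi}\varphi|\le\ip{M|\varphi|}{|\varphi|}\le\lambda.
\]
So equality holds. Since $m_\rho>0$, this forces $\varphi$ to have one sign, say $\varphi\ge0$ a.e. Then $M\varphi>0$ a.e., so the eigenvalue is $+\lambda$ and $\varphi>0$ a.e. In particular $\lambda=\lambda_\rho$. Two positive functions cannot be orthogonal, so all other basis vectors have eigenvalues of modulus less than $\lambda$. Expanding $\one$ in the basis gives
\begin{equation}\label{eq:power}
\lambda^{-N}M^N\one\longrightarrow\ip\one\varphi\,\varphi\qquad\text{in }H.
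\end{equation}

Completing the square shows that $m_\rho(x,y)\di\gamma(y)$ is the normal law with mean $\rho x$ and variance $1-\rho^2$. This is the transition law of the Markov chain $(\sqrt{1-\rho^2}\,X_n)_n$. Its initial law is $w\di\gamma$, where $w:=m_\rho(0,\cdot)$ is positive and bounded. By the Markov property and \eqref{eq:power},
\[
\lambda^{-N}p_N=\tfrac12\lambda^{-N}\ip{M^N\one}w\longrightarrow\tfrac12\ip\one\varphi\ip\varphi w>0.
\]
As every $p_N$ is positive, the two-sided bound follows. Finally, $M\one(x)$ is the mass that a non-degenerate normal law gives to $[0,\infty)$, so $M\one<1$ everywhere. Hence $\lambda\ip\varphi\one=\ip\varphi{M\one}<\ip\varphi\one$, that is, $\lambda<1$.
\end{proof}

\begin{remark}
For $0<\rho<1$ the eigenfunction $\varphi$ is unbounded. Indeed,
\[
Mf(x)=\EE\big[(f\one_{[0,\infty)})(\rho x+\sqrt{1-\rho^2}\,\xi_1)\big],
\]
so $M$ preserves the class of non-negative non-decreasing functions. By \eqref{eq:power}, $\varphi$ has a version in this class. If it were bounded, letting $x\to\infty$ in $M\varphi(x)=\lambda\varphi(x)$ would give $\lambda=1$. The argument above thus also repairs the step in the arXiv version of \cite{AK} that uses a bounded eigenfunction.
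\end{remark}

\subsection{Proofs of the results of Section \ref{sec:series}}\label{sec:proofseries}

\begin{lemma}\label{lem}
Let $e$ be a unit vector in a complex Hilbert space, and let $Tf=\ip fe e+Bf$, where $B$ is linear with $\|B\|<\frac12$. Then the numbers $s_N:=\ip{T^Ne}e$ are non-zero, and $|s_{N+1}/s_N|\le2$ for all $N\ge0$.
\end{lemma}

\begin{proof}
We show by induction that $s_N\ne0$ and that $f_N:=T^Ne/s_N$ has norm at most $\sqrt2$. This is clear for $N=0$. Assume it for $N$, and write $Bf_N=ae+v$ with $a\in\C$ and $v\perp e$. Using $\ip{f_N}e=1$ and the Cauchy--Schwarz inequality in $\R^2$, we get
\begin{equation}\label{eq:step}
Tf_N=(1+a)e+v,\qquad |a|+\|v\|\le\sqrt2\,\|Bf_N\|\le2\|B\|<1.
\end{equation}
Hence $s_{N+1}/s_N=1+a$ is non-zero and has modulus at most $2$. Moreover, $f_{N+1}=e+v/(1+a)$ and $\|v\|<1-|a|\le|1+a|$, so $\|f_{N+1}\|\le\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
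Let $D:=\{z\in\C:|z|<\frac13\}$. Splitting off the term $n=0$ in \eqref{eq:T}, we have for $z\in D$
\[
T_zf=\ip f\one\one+B_zf,\qquad\|B_z\|\le\sum_{n\ge1}|z|^n<\frac12.
\]
The functions $z\mapsto\ip{T_z^N\one}\one$ are holomorphic, since \eqref{eq:T} is an absolutely convergent power series. By Lemma~\ref{lem}, the ratios
\[
q_N(z):=\frac{\ip{T_z^{N+1}\one}\one}{2\ip{T_z^N\one}\one}
\]
are holomorphic on $D$ and satisfy $|q_N|\le1$. By (C), a subsequence converges to a holomorphic function $q$ on $D$. For real $\rho\in D$, \eqref{eq:power} and $T_\rho=2M_\rho$ give $q_N(\rho)\to\lambda_\rho$, so $q(\rho)=\lambda_\rho$. The Taylor series of $q$ at $0$ converges to $q$ on all of $D$, and its coefficients are real because $q$ is real on $D\cap\R$.
\end{proof}

\begin{remark}
The same iteration produces the coefficients and the eigenfunction. For $T=T_z$ and $e=\one$, the vectors in Lemma~\ref{lem} are holomorphic in $z\in D$ and satisfy
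\[
2q_N=1+\ip{B_zf_N}\one,\qquad f_{N+1}=\frac{\one+B_zf_N}{2q_N}.
\]
Since $B_z=O(z)$ as $z\to0$, induction gives $f_{N+1}-f_N=O(z^{N+1})$ and $q_{N+1}-q_N=O(z^{N+2})$. So $K_0,\dots,K_{N+1}$ are the first Taylor coefficients of $q_N$. For real $\rho$, the number $\frac12\ip{M_\rho^N\one}\one$ is the persistence probability up to time $N$ of the stationary process. The classical formulas for Gaussian orthant probabilities in dimensions two and three therefore give
\[
q_1(\rho)=\frac{\pi+4\arcsin\rho+2\arcsin(\rho^2)}{2\pi+4\arcsin\rho}
=\frac12+\frac\rho\pi+\Big(\frac1\pi-\frac2{\pi^2}\Big)\rho^2+O(\rho^3),
\]
which matches $K_0,K_1,K_2$ in \cite{AK}. Further, $\|f_N-\one\|\le1$ on $D$, so the Schwarz lemma yields $\|f_{N+1}-f_N\|\le2(3|z|)^{N+1}$. Thus $f_N$ converges locally uniformly to a holomorphic $f\colon D\to H$ with $\ip f\one=1$ and $T_zf=2qf$.
\end{remark}

\appendix
\section{Extension to the radius \texorpdfstring{$1/2$}{1/2}}\label{app}

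We separate the even from the odd Hermite polynomials and shift the operator by $z/2$.

\begin{proof}[Proof of Proposition~\ref{prop}]
If $m$ and $n$ have the same parity, then $e_me_n$ is even. Hence $(e_n)_{n\text{ even}}$ and $(e_n)_{n\text{ odd}}$ are both orthonormal systems in $H$. Let $r:=|z|<\frac12$ and $S_zf:=T_zf-\frac z2f$. Then $S_zf=\ip f\one\one+Ef+Bf$, where
\[
Ef:=\sum_{n\ge2\text{ even}}z^n\ip f{e_n}e_n,\qquad
Bf:=\sum_{n\text{ odd}}z^n\ip f{e_n}e_n-\frac z2f.
\]
We have $E\one=0$, $Ef\perp\one$ and $\|E\|\le r^2$. The operator $B$ multiplies $e_n$ by $z^n-\frac z2$ for odd $n$, and multiplies any vector orthogonal to all of these by $-\frac z2$. So $\|B\|\le\frac r2+r^3$.

\emph{Bound for complex $z$.} Run the induction of Lemma~\ref{lem} with $T=S_z$ and $e=\one$. The induction hypothesis says that $f_N=\one+u$ with $u\perp\one$ and $\|u\|\le1$. Write $Bf_N=a\one+v$ with $v\perp\one$, and put $v':=v+Eu$, so that $v'\perp\one$. In place of \eqref{eq:step} we obtain
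\[
S_zf_N=(1+a)\one+v',\qquad|a|+\|v'\|\le2\|B\|+r^2\le r+r^2+2r^3<1.
\]
The induction continues as before, with $v'$ in place of $v$. So the ratios $\ip{S_z^{N+1}\one}\one/\ip{S_z^N\one}\one$ are holomorphic and bounded by $2$ for $|z|<\frac12$.

\emph{Limit for real $z=\rho$.} The eigenbasis from the proof of Theorem~\ref{thm:eig} also diagonalizes $S_\rho$. The eigenvalue at $\varphi$ is $\Lambda:=2\lambda_\rho-\frac\rho2$. Every other one has the form $\mu-\frac\rho2$, where $\mu$ is an eigenvalue of $T_\rho$ with $|\mu|<2\lambda_\rho$. We claim that $|\mu-\frac\rho2|<\Lambda$. For $\rho\le0$ this follows from the triangle inequality. For $\rho>0$, \eqref{eq:T} gives $\ip{T_\rho f}f\ge|\ip f\one|^2$. Hence $\mu\ge0$ and $2\lambda_\rho\ge1$, so that $-\Lambda<-\frac\rho2\le\mu-\frac\rho2<\Lambda$.

As in \eqref{eq:power}, it follows that $\Lambda^{-N}S_\rho^N\one\to\ip\one\varphi\varphi$, and the ratios converge to $\Lambda$. By (C), the function $2\lambda_\rho-\frac\rho2$ on $(-\frac12,\frac12)$ extends holomorphically to the disc $|z|<\frac12$. The same is then true of $\lambda_\rho$, which proves the proposition.
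\end{proof}

\end{document}
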